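\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\def\T{\mathbb{T}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\d{{\,\rm d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Avg}[2]{\langle #1\rangle_{#2}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Control of KdV from measurable sets: a short proof]{A short proof of the controllability of the periodic KdV equation from space-time measurable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Niu, Wang and Xiang proved that the KdV equation on the torus is locally exactly controllable around constant states, with conserved mass, by controls acting on a product of two sets of positive measure. We give a short, self-contained proof. The linear part plays a Hilbert--Schmidt bound against a count of independent translates. The nonlinear part rests on the Leibniz rule and one integration by parts in time. No induction on frequencies and no estimates in Bourgain spaces are needed. The proof covers every space-time control set of positive measure, and it gives uniqueness in the whole class $C([0,T];L^2(\T))$.
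\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note concerns the controlled Korteweg--de Vries (KdV) equation on $\T=\R/2\pi\Z$,
\begin{equation}\label{eq:kdv}
\partial_tu+\partial_x^3u+u\partial_xu=f,\qquad (t,x)\in(0,T)\times\T,
\end{equation}
when the force $f$ may act only on a measurable set $G\subset[0,T]\times\T$ of positive measure.

For $G=[0,T]\times\omega$ with $\omega$ open, local exact controllability is due to Russell and Zhang \cite{RZ}, and a global result to Laurent, Rosier and Zhang \cite{LRZ}. Niu, Wang and Xiang \cite{NWX} extended the local result to products $G=E_T\times F$ of measurable sets. Independently, Burq and Zhu \cite{BZ} obtained observability from space-time measurable sets for linear Schr\"odinger equations on tori.

Our purpose is to prove the main theorem of \cite{NWX} using only Fourier series, the Fredholm alternative and the contraction principle.

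\subsection{Mass-conserved controllability}
Let $\Avg{\varphi}{F}$ be the average of $\varphi$ over $F\subset\T$, taken to be $0$ if $|F|=0$. Write $\|\cdot\|$ for the norm of $L^2(\T)$, and put
\[
L^2_M(\T)=\{\varphi\in L^2(\T):\Avg{\varphi}{\T}=M\},\qquad Q_\tau=(0,\tau)\times\T .
\]
We call $f\in L^2(Q_T)$ \emph{admissible} if it vanishes a.e.\ outside $G$ and $\Avg{f(t)}{\T}=0$ for a.e.\ $t$. Such a force preserves the mass $\int_\T u\d x$. A \emph{solution} of \eqref{eq:kdv} is any $u\in C([0,T];L^2(\T))$ that satisfies the equation in distributions, with $u\partial_xu=\frac12\partial_x(u^2)$. Functions may be complex valued.

\subsection{Main result}
\begin{theorem}\label{thm:main}
Let $T>0$ and $M\in\R$, and let $G\subset[0,T]\times\T$ be measurable with $|G|>0$. There are $\delta,C>0$ with the following property. If $u_0,u_1\in L^2_M(\T)$ and
\[
\varepsilon:=\|u_0-M\|+\|u_1-M\|<\delta,
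\]
then there is an admissible $f$ with $\|f\|_{L^2(Q_T)}\le C\varepsilon$ such that \eqref{eq:kdv} has exactly one solution $u\in C([0,T];L^2(\T))$ with $u(0)=u_0$, and this solution satisfies $u(T)=u_1$. If $u_0$ and $u_1$ are real, so are $f$ and $u$.
\end{theorem}

This contains \cite[Theorem 1.1]{NWX}. There $G=E_T\times F$, and the force has the form $\mathcal L(h)\one_{E_T\times F}$ with $h\in L^2(Q_T)$ and $\mathcal L(h)=|F|^{-1}\one_F\,(h-\Avg{h}{F})$. Every admissible $f$ is of this form, with $h=|F|f$.

\subsection{Strategy of the proof}
A Galilean change of variables shears $G$ and reduces the theorem to $M=0$. There are then three steps.

\subsubsection*{Step 1: observability}
The control Gramian of $G$ equals $\frac{|G|}{2\pi}I$ plus an operator whose Hilbert--Schmidt norm is bounded independently of $G$. Its kernel therefore has dimension $O(|G|^{-2})$. Small translates of an unobserved state are unobserved from a slightly smaller set, so sufficiently many of them are linearly dependent. This forces the state to be a trigonometric polynomial, and then a constant.

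\subsubsection*{Step 2: the control operator}
By the Fredholm alternative, the Gramian is invertible on $L^2_0(\T)$. This gives the control for the linearized equation by an explicit formula.

\subsubsection*{Step 3: nonlinear case}
Let $A=\partial_t+\partial_x^3$, and let $U,V$ be primitives in $x$ of $u,v$. The identity
\begin{equation}\label{eq:leibniz}
A(UV)=U\,AV+V\,AU+3\,\partial_x(uv)
\end{equation}
removes the derivative from the nonlinearity. Together with an $L^4$ estimate, it yields a contraction for the norm $\sup_t\|u(t)\|+\|AU\|_{L^2(Q_T)}$. The $L^4$ estimate applies to every solution in $C([0,T];L^2(\T))$, so it also gives uniqueness.

\subsection{Comparison with earlier methods}
To our knowledge, the only earlier proof is that of \cite{NWX}. Its linear part computes the matrix of $\mathcal L$, proves a high-frequency estimate, shows that this estimate survives translations in time, and then adds the low modes one at a time, each by a compactness argument. Lemmas \ref{lem:HS} and \ref{lem:unique} replace these steps. Because we translate in space, the mass constraint costs only a rank-one term at each time, and $G$ need not be a product. The nonlinear part of \cite{NWX} imports the linear and bilinear estimates in Bourgain spaces \cite{Bo}, and its contraction gives uniqueness in a ball of such a space. Lemmas \ref{lem:L4} and \ref{lem:bilinear}, proved in full below, take their place.

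The ideas have known sources. The count of frequency differences in Lemma \ref{lem:HS} goes back to Zygmund \cite{Z72} and is also used in \cite{NWX}. Opposing a Hilbert--Schmidt bound to a family of translates is the idea of Amrein and Berthier \cite{AB}. For lacunary series it appears, in quantitative form and with small shifts, in Nazarov's work \cite{N}; see also \cite{NNS}. Lemma \ref{lem:unique} adapts the qualitative core of that argument. Step 2 is the Hilbert uniqueness method \cite{L}.

Identity \eqref{eq:leibniz} is the first normal form reduction \cite{S} of KdV, written in physical space. Babin, Ilyin and Titi \cite{BIT} used repeated reductions to prove unconditional well-posedness of the unforced equation in $L^2(\T)$, and Erdo\u gan and Tzirakis \cite{ET} combined one reduction with Bourgain spaces. Our norm is essentially that of the space $L^\infty_tL^2_x\cap X^{-1,1}$ in which Molinet and Vento \cite{MV} carry out energy estimates. Lemma \ref{lem:L4} is an inhomogeneous variant of the $L^4$ estimates of Zygmund \cite{Z74} and Bourgain \cite{Bo}. No result from these works is used below.

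\section{Observability from space-time measurable sets}\label{sec:obs}

Let $\widehat\varphi(k)=\frac1{2\pi}\int_\T\varphi e^{-ikx}\d x$ and $e_k=(2\pi)^{-1/2}e^{ikx}$. The Airy group is given by $S(t)e_k=e^{ik^3t}e_k$. It is unitary, commutes with translations and preserves $L^2_0(\T)$.

After changing $G$ on a null set we may assume it is Borel. Let $G_t=\{x:(t,x)\in G\}$, and define
\begin{equation}\label{eq:gram}
\Pi_t\varphi=\one_{G_t}\big(\varphi-\Avg{\varphi}{G_t}\big),\qquad
\Lambda_G\varphi=\int_0^TS(-t)\Pi_tS(t)\varphi\d t .
\end{equation}
Each $\Pi_t$ is an orthogonal projection of $L^2(\T)$ with range in $L^2_0(\T)$. Hence $\Lambda_G$ is bounded, takes values in $L^2_0(\T)$, and satisfies $\langle\Lambda_G\varphi,\varphi\rangle=\int_0^T\|\Pi_tS(t)\varphi\|^2\d t$. In particular,
\begin{equation}\label{eq:kernel}
\varphi\in\ker\Lambda_G\iff\text{for a.e.\ $t$, the function $S(t)\varphi$ is a.e.\ constant on $G_t$.}
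\end{equation}

\subsection{A Hilbert--Schmidt estimate}
\begin{lemma}\label{lem:HS}
There is a constant $C_T$, depending only on $T$, such that every measurable $G\subset[0,T]\times\T$ with $|G|>0$ satisfies
\[
\Big\|\Lambda_G-\frac{|G|}{2\pi}I\Big\|_{\rm HS}\le C_T,
\qquad
\dim\ker\Lambda_G\le\Big(\frac{2\pi C_T}{|G|}\Big)^2 .
\]
\end{lemma}

\begin{proof}
Let $\Gamma_G=\int_0^TS(-t)\one_{G_t}S(t)\d t$. The operator $\one_{G_t}-\Pi_t$ is the orthogonal projection onto the span of the function $\one_{G_t}$, so its Hilbert--Schmidt norm is at most $1$. By Minkowski's inequality, $\|\Gamma_G-\Lambda_G\|_{\rm HS}\le T$.

The matrix of $\Gamma_G$ is
\[
\langle\Gamma_Ge_k,e_l\rangle=\frac1{2\pi}\iint_Ge^{i(k-l)x+i(k^3-l^3)t}\d x\d t ,
\]
and its diagonal entries equal $|G|/2\pi$. For integers $j\ne0$ and $n$, the system $k-l=j$, $k^3-l^3=n$ is a quadratic equation for $l$, so it has at most two solutions. Let $m=\lceil T/2\pi\rceil$. The functions $e^{i(jx+nt)}$ are orthogonal on $[0,2\pi m]\times\T$, with squared norm $4\pi^2m$. Bessel's inequality for $\one_G$ gives
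\[
\Big\|\Gamma_G-\frac{|G|}{2\pi}I\Big\|_{\rm HS}^2
\le\frac2{4\pi^2}\sum_{j,n\in\Z}\Big|\iint_Ge^{i(jx+nt)}\d x\d t\Big|^2
\le2m|G|\le4\pi mT .
\]
This proves the first bound. The second follows because $\Lambda_G-\frac{|G|}{2\pi}I$ acts on $\ker\Lambda_G$ as multiplication by $-|G|/2\pi$.
\end{proof}

\subsection{Uniqueness and observability}
\begin{lemma}\label{lem:unique}
If $|G|>0$, then every $\varphi\in\ker\Lambda_G$ is constant.
\end{lemma}

\begin{proof}
Fix an integer $n\ge(4\pi C_T/|G|)^2$. Translations are continuous in $L^1$, so we can choose $\eta>0$, with $\eta/\pi$ irrational, so small that
\[
G'=\{(t,x):(t,x+j\eta)\in G\ \text{ for }j=0,\dots,n\}
\]
has measure at least $|G|/2$. By Lemma \ref{lem:HS}, $\dim\ker\Lambda_{G'}\le n$. By \eqref{eq:kernel}, the $n+1$ translates $\varphi(\cdot+j\eta)$, $0\le j\le n$, all lie in $\ker\Lambda_{G'}$. Hence $\sum_{j=0}^nc_j\varphi(\cdot+j\eta)=0$ for some $c_j$ that are not all zero. With $q(z)=\sum_jc_jz^j$, this reads
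\[
q(e^{ik\eta})\,\widehat\varphi(k)=0,\qquad k\in\Z .
\]
The points $e^{ik\eta}$ are distinct and $q$ has at most $n$ roots, so $\varphi$ is a trigonometric polynomial. By \eqref{eq:kernel} and Fubini's theorem, for some $t$ the trigonometric polynomial $S(t)\varphi$ is constant on a set of positive measure. It is therefore constant on $\T$, and so is $\varphi$.
\end{proof}

\begin{proposition}\label{prop:obs}
If $|G|>0$, then $\Lambda_G$ is an isomorphism of $L^2_0(\T)$. Equivalently, there is $C>0$ such that
\[
\|\varphi\|^2\le C\int_0^T\|\Pi_tS(t)\varphi\|^2\d t,\qquad\varphi\in L^2_0(\T).
\]
\end{proposition}

\begin{proof}
On $L^2_0(\T)$, the nonnegative operator $\Lambda_G$ is a nonzero multiple of the identity plus a compact operator by Lemma \ref{lem:HS}, and it is injective by Lemma \ref{lem:unique}. The Fredholm alternative applies.
\end{proof}

\begin{remark}
The two lemmas remain true if $k^3$ is replaced by any polynomial $p(k)$ of degree $d\ge2$ with integer coefficients: ``at most two solutions'' becomes ``at most $d-1$''. Since $\Gamma_G\ge\Lambda_G$, the kernel of $\Gamma_G$ consists of constants, and so it is trivial. The Fredholm alternative then gives $\|\varphi\|^2\le C\iint_G|e^{itp(-i\partial_x)}\varphi|^2\d x\d t$ for all $\varphi\in L^2(\T)$. This is \cite[Proposition 1.5]{NWX}.
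\end{remark}

\section{Control of the KdV equation}\label{sec:control}

Recall that $A=\partial_t+\partial_x^3$, and write $\mathcal I\Phi(t)=\int_0^tS(t-s)\Phi(s)\d s$. For $z\in C([0,\tau];L^2(\T))$ and $\Phi\in L^1(0,\tau;H^{-2}(\T))$, the equation $Az=\Phi$ is equivalent to Duhamel's formula $z=S(t)z(0)+\mathcal I\Phi$. Indeed, both say that each $e^{-ik^3t}\widehat z(t,k)$ is absolutely continuous with derivative $e^{-ik^3t}\widehat\Phi(t,k)$.

\subsection{Linearized system}
For $\psi\in L^2_0(\T)$, set
\[
(\mathcal K\psi)(t)=\Pi_tS(t)\Lambda_G^{-1}S(-T)\psi .
\]
The force $\mathcal K\psi$ is admissible, and $\mathcal K:L^2_0(\T)\to L^2(Q_T)$ is bounded by Proposition \ref{prop:obs}. By \eqref{eq:gram},
\begin{equation}\label{eq:K}
(\mathcal I\mathcal K\psi)(T)=S(T)\Lambda_G\Lambda_G^{-1}S(-T)\psi=\psi .
\end{equation}

\subsection{Two space-time estimates}
In this subsection $0<\tau\le T$, and all constants depend only on $T$.

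\begin{lemma}\label{lem:L4}
Let $u\in C([0,\tau];L^2_0(\T))$ satisfy $Au=\partial_xg$ with $g\in L^1(Q_\tau)$. Then
\[
\|u\|_{L^4(Q_\tau)}\le C\Big(\max_{0\le t\le\tau}\|u(t)\|+\|g\|_{L^1(Q_\tau)}\Big).
\]
\end{lemma}

\begin{proof}
Since $A$ has real coefficients, we may assume that $u$ and $g$ are real. By homogeneity we may also assume that the sum in parentheses is at most $1$. By Fatou's lemma, it suffices to bound the partial Fourier sums
\[
u_N=\sum_{|k|\le N}\widehat u(t,k)e^{ikx}=\sum_{k\in\Z}a_k(t)e^{i(kx+k^3t)}
\]
in $L^4(Q_\tau)$, uniformly in $N$. Here $a_k=0$ for $k=0$ and for $|k|>N$, and $a_k'=ike^{-ik^3t}\widehat g(t,k)$ for $|k|\le N$. Thus
\begin{equation}\label{eq:ak}
\|a(t)\|_{\ell^2}\le1,\qquad|a_k(t)|\le|k|,\qquad|a_k'(t)|\le|k|\,\|g(t)\|_{L^1(\T)} .
\end{equation}
We expand
\[
\frac1{2\pi}\iint_{Q_\tau}u_N^4\d x\d t=\sum_{k_1+k_2+k_3+k_4=0}\ \int_0^\tau e^{i\Omega t}a_{k_1}a_{k_2}a_{k_3}a_{k_4}\d t,
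\]
where
\[
\Omega=k_1^3+k_2^3+k_3^3+k_4^3=-3(k_1+k_2)(k_1+k_3)(k_2+k_3).
\]
If $\Omega=0$, the indices form two pairs of opposite integers. These terms contribute at most $3\tau$.

In the other terms we integrate by parts in $t$. By \eqref{eq:ak} and the symmetry among the four indices, they contribute at most
\[
W(0)+W(\tau)+4\int_0^\tau W(t)\|g(t)\|_{L^1(\T)}\d t\le6\sup_tW(t),
\qquad
W=\sum_{\substack{k_1+\dots+k_4=0\\ \Omega\ne0}}\frac{|k_4|}{|\Omega|}\,|a_{k_1}a_{k_2}a_{k_3}| .
\]
Let $\rho(j)=1/|j|$ for $j\ne0$, and $\rho(0)=0$. Since $-2k_4=(k_1+k_2)+(k_1+k_3)+(k_2+k_3)$, the ratio $|k_4|/|\Omega|$ is at most the sum of $\frac16\rho(k_1+k_2)\rho(k_1+k_3)$ and its two cyclic permutations in $k_1,k_2,k_3$. The Cauchy--Schwarz inequality and Young's inequality $\ell^{4/3}*\ell^2\subset\ell^4$ now give
\[
W\le\frac12\sum_k|a_k|\Big(\sum_j\rho(k+j)|a_j|\Big)^2
\le\frac12\|a\|_{\ell^2}\,\big\|\rho*|a|\big\|_{\ell^4}^2
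\le\frac12\|\rho\|_{\ell^{4/3}}^2<\infty. \qedhere
\]
\end{proof}

We write $U=\partial_x^{-1}u$ and $V=\partial_x^{-1}v$ for the mean-zero primitives of mean-zero functions $u$ and $v$. Note that $\|U(t)\|_{L^\infty(\T)}\le\sqrt{2\pi}\,\|u(t)\|$. Define the Banach space
\[
X_\tau=\{u\in C([0,\tau];L^2_0(\T)):AU\in L^2(Q_\tau)\},\qquad
\|u\|_{X_\tau}=\max_{0\le t\le\tau}\|u(t)\|+\|AU\|_{L^2(Q_\tau)} .
\]
If $Au=\partial_xg$ with $g\in L^2(Q_\tau)$, then $AU=g-\Avg{g}{\T}$, so $\|AU\|_{L^2(Q_\tau)}\le\|g\|_{L^2(Q_\tau)}$. In particular, for $\varphi\in L^2_0(\T)$ and admissible $f$,
\begin{equation}\label{eq:lin}
\|S(t)\varphi+\mathcal If\|_{X_T}\le\|\varphi\|+(1+\sqrt T)\,\|f\|_{L^2(Q_T)} .
\end{equation}

\begin{lemma}\label{lem:bilinear}
The symmetric bilinear map $B(u,v)=\frac12\mathcal I\,\partial_x(uv)$ sends $X_\tau\times X_\tau$ to $X_\tau$, and
\[
\|B(u,v)\|_{X_\tau}\le C_0\|u\|_{X_\tau}\|v\|_{X_\tau}.
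\]
\end{lemma}

\begin{proof}
Identity \eqref{eq:leibniz} holds in distributions. Indeed, it is the Leibniz rule when $U$ and $V$ are replaced by their partial Fourier sums in $x$. The partial sums of $U,V,u,v,AU,AV$ converge in $L^2(Q_\tau)$, so their pairwise products converge in $L^1(Q_\tau)$. Duhamel's formula for $UV$ therefore gives
\[
6B(u,v)=UV-S(t)\big(U(0)V(0)\big)-\mathcal I\,(U\,AV+V\,AU).
\]
By the $L^\infty$ bound on $U$ and $V$, each term on the right lies in $C([0,\tau];L^2(\T))$, with norm at most $C\|u\|_{X_\tau}\|v\|_{X_\tau}$. Moreover, $B(u,v)$ has mean zero and $AB(u,v)=\partial_x(uv/2)$. Finally, Lemma \ref{lem:L4}, applied with $g=AU$ and with $g=AV$, gives
\[
\|uv\|_{L^2(Q_\tau)}\le\|u\|_{L^4(Q_\tau)}\|v\|_{L^4(Q_\tau)}\le C\|u\|_{X_\tau}\|v\|_{X_\tau}. \qedhere
\]
\end{proof}

\subsection{Nonlinear case}
\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Reduction to $M=0$.} Write $u(t,x)=M+\tilde u(t,x-Mt)$ and $f(t,x)=\tilde f(t,x-Mt)$. Then $(u,f)$ solves \eqref{eq:kdv} if and only if $(\tilde u,\tilde f)$ does. The force $f$ is admissible for $G$ if and only if $\tilde f$ is admissible for $\{(t,x):(t,x+Mt)\in G\}$, a set of the same measure. The new endpoint states $u_0-M$ and $u_1(\cdot+MT)-M$ have mean zero, and their norms add up to $\varepsilon$. We may therefore assume $M=0$.

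\smallskip
\emph{Existence.} Put
\[
y=S(t)u_0+\mathcal I\mathcal K\big(u_1-S(T)u_0\big),\qquad
\mathcal N(u,v)=\mathcal I\mathcal K\big(B(u,v)(T)\big)-B(u,v).
\]
By \eqref{eq:lin} and Lemma \ref{lem:bilinear}, there is $C_1\ge C_0$, depending only on $T$ and $G$, such that
\[
\|y\|_{X_T}\le C_1\varepsilon,\qquad\|\mathcal N(u,v)\|_{X_T}\le C_1\|u\|_{X_T}\|v\|_{X_T}.
\]
Take $\delta=1/(8C_1^2)$ and $r=2C_1\varepsilon$, so that $C_1r<1/4$. The map $u\mapsto y+\mathcal N(u,u)$ sends the closed ball of radius $r$ in $X_T$ into itself, with Lipschitz constant at most $2C_1r<1/2$. Its fixed point $u$ satisfies
\[
u=S(t)u_0+\mathcal If-B(u,u),\qquad f:=\mathcal K\big(u_1-S(T)u_0+B(u,u)(T)\big).
\]
Thus $u$ solves \eqref{eq:kdv} with $u(0)=u_0$, and $u(T)=u_1$ by \eqref{eq:K}. The force $f$ is admissible and has norm at most $C\varepsilon$. All the operators involved commute with complex conjugation, so $u$ and $f$ are real when $u_0$ and $u_1$ are.

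\smallskip
\emph{Uniqueness.} Let $v\in C([0,T];L^2(\T))$ be any solution with the same force $f$ and with $v(0)=u_0$. Its mean is constant in time, hence zero, and
\[
Av=\partial_xg,\qquad g=\partial_x^{-1}f-\tfrac12v^2\in L^1(Q_T).
\]
Lemma \ref{lem:L4} gives $v\in L^4(Q_T)$. Hence $g\in L^2(Q_T)$ and $v\in X_T$. By Duhamel's formula, $u-v=-B(u+v,u-v)$, so that
\begin{equation}\label{eq:diff}
\|u-v\|_{X_\tau}\le C_0\|u+v\|_{X_\tau}\|u-v\|_{X_\tau},\qquad0<\tau\le T .
\end{equation}
Let $\tau_*\in[0,T]$ be the largest time such that $u=v$ on $[0,\tau_*]$, and suppose that $\tau_*<T$. As $\tau\downarrow\tau_*$, the quantity $C_0\|u+v\|_{X_\tau}$ tends to a limit not exceeding $2C_0\|u\|_{X_T}\le2C_1r<1/2$. Then \eqref{eq:diff} gives $u=v$ on $[0,\tau]$ for some $\tau>\tau_*$, a contradiction. Hence $v=u$.
\end{proof}

\end{document}
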